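\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Sk}{\mathsf{Sk}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}

\title{Skein and quantum cluster algebras of punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the quantum cluster algebra of a marked surface equals its upper cluster algebra. Punctures and empty boundary are allowed, and the frozen variables, the quantization and the ground ring are arbitrary.

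The main case is a closed surface of genus $g\geq1$ with $p\geq2$ punctures, where the commutative algebras are known to differ. The quantum algebras are shown to be equal exactly when $t^{2g-2+p}-1$ is invertible, where $t$ is the quantum parameter. So they agree for generic $t$, and differ at finitely many roots of unity. Away from $t=\pm1$, the difference is described by a quantum torus on the first homology of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \textbf{marked surface} $\Sigma$ is a compact, connected, oriented surface with a finite non-empty set of marked points, at least one on each boundary component. The boundary may be empty, and interior marked points (\textbf{punctures}) are allowed. As in \cite{FST08}, we exclude spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles. We write $g$ for the genus, $p$ for the number of punctures, and $\Sigma^\circ$ for the complement of the punctures.

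\subsection{Three algebras}

Let $\Zq=\Z[q^{\pm1/2}]$. A quantum seed $(\BB,\Lambda,M)$ in the sense of \cite{BZ05} has \textbf{type $\Sigma$} if the principal part of $\BB$ is the signed adjacency matrix of a triangulation of $\Sigma$. Such seeds always exist, for instance with principal coefficients. Each one determines three algebras
\[ \A_q\subseteq \Sk_q\subseteq \Up_q .\]
\begin{itemize}
\item The \textbf{cluster algebra} $\A_q$ is generated by the tagged arcs (the mutable cluster variables), the frozen variables, and the inverses of the frozen variables.
\item The \textbf{skein algebra} $\Sk_q$ is obtained by adjoining the simple loops, realized as suitably normalized quantum traces.
\item The \textbf{upper cluster algebra} $\Up_q$ is the intersection of the quantum tori of all seeds.
\end{itemize}
Muller \cite{Mul16} proved that these coincide if $\Sigma$ has no punctures and at least two marked points. His proof cuts $\Sigma$ along an arc which is a source or a sink of the quiver. A closed surface has no such arc. Moreover, for closed surfaces of positive genus the commutative version of the equality is false \cite{Lad13,MW22}.

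\subsection{The classification}

The once-punctured digon has an isolated seed, so $\A_q=\Up_q$ there \cite[Theorem 7.5]{BZ05}, and we set it aside. Every other $\Sigma$ has a connected quiver. The compatibility condition then reads $\Lambda\BB=d\,\iota$, where $d$ is a positive integer and $\iota$ is the inclusion of the mutable indices. Put
\[ t=q^d .\]
For a commutative $\Zq$-algebra $R$, let $\Up_R=R\otimes_{\Zq}\Up_q$, and let $\A_R\subseteq\Sk_R\subseteq\Up_R$ be the $R$-spans of the images of $\A_q$ and $\Sk_q$.

\begin{thm*}[\textbf{\ref{thm:main}}]
For any quantum seed of type $\Sigma$ and any $R\neq0$, the equalities
\[ \A_R=\Sk_R=\Up_R\]
hold if and only if one of the following is true.
\begin{enumerate}
\item[(a)] $\Sigma$ has non-empty boundary.
\item[(b)] $\Sigma$ is a sphere.
\item[(c)] $\Sigma$ is closed, $g\geq1$, $p\geq2$, and $t^{2g-2+p}-1$ is invertible in $R$.
\end{enumerate}
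\end{thm*}

In particular, over $\mathbb{Q}(q^{1/2})$ Muller's theorem holds for every marked surface except the once-punctured closed ones. Over $\Zq$ it holds for every marked surface except the closed ones of positive genus.

\begin{rem}
If $R$ is flat over $\Zq$, then $\Up_R$ is the intersection of the quantum tori over $R$, because finitely many tori suffice \cite[Theorem 5.1]{BZ05}. For other specializations, this comparison is studied in \cite[Section 3]{OQY25}. It is not needed here.
\end{rem}

\subsection{The missing elements}

We can also say what the cluster variables fail to generate. Let $\A$ and $\Up$ be the algebras obtained by adjoining $q^{1/8}$ and square roots of the frozen variables, and let $P$ be the frozen quantum torus. Each puncture $i$ gives a central monomial $\lambda_i$ of $P$, an eigenvalue of the holonomy around $i$.

\begin{thm*}[\textbf{\ref{thm:quotient}}]
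Let $\Sigma$ be closed with $p\geq2$, and invert $t^2-1$. Let $I$ be the ideal of $\Up$ generated by the tagged arcs. Then $\A=P+I$,
\[ \A/I\simeq P\big/\big(\lambda_1^2-1,\ \dots,\ \lambda_p^2-1,\ \lambda_1\cdots\lambda_p-(-t^{1/2})^{2-2g-p}\big),\]
and $\Up/I$ is a quantum torus over $\A/I$ on the lattice $H_1(\Sigma;\Z)$.
\end{thm*}

\subsection{Earlier work}

In the commutative case, Canakci, Lee and Schiffler \cite{CLS15} treated unpunctured surfaces with one marked point. Banaian, Kang and Kelley \cite{BKK24} proved skein relations for tagged arcs, and showed that the loops lie in the cluster algebra for bordered surfaces and spheres. For closed surfaces of positive genus without coefficients, the inequality is due to Berenstein, Fomin and Zelevinsky \cite{BFZ05} for the once-punctured torus, to Ladkani \cite{Lad13} for $p=1$, and to Moon and Wong \cite{MW22} in general. Li \cite{Li25} identified the upper cluster algebra of a closed surface with $p\geq2$ as a tagged skein algebra.

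In the quantum case, skein models with coefficients for unpunctured surfaces appear in \cite{IKY23}. Huang and Wang \cite{HW26} treat punctures with generalized quantum cluster algebras, which are different algebras from those here. Our main input is the theorem of Mandel and Qin \cite{MQ23} that quantum tagged bracelets are theta functions. It gives $\Sk_q=\Up_q$ unless $\Sigma$ is closed with $p=1$, but it does not decide whether loops lie in $\A_q$.

Cases (a) and (b) follow by lifting commutative identities of the kind found in \cite{CLS15,BKK24}, and are included to complete the classification. The contribution of this paper is case (c), its converse, and the description of $\Up/I$.

\subsection{The structure of the paper}

The first part sets up the calculus of curves.
\begin{enumerate}
\setcounter{enumi}{1}
\item \textbf{Curves in the upper cluster algebra.} The results we quote are stated, and a grading by the punctures is defined.
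\item \textbf{Relations between tagged arcs.} A product of two oppositely tagged arcs is written as a sum of four loops.
\end{enumerate}
The second part treats closed surfaces with at least two punctures.
\begin{enumerate}
\setcounter{enumi}{3}
\item \textbf{The ideal of arcs.} This ideal is shown to lie in $\A$.
\item \textbf{Oriented loops.} Modulo arcs, each loop splits into two oriented halves. A pants decomposition then forces $t^{2g-2+p}=1$, which proves case (c).
\item \textbf{The homology torus.} The oriented halves are realized in a quantum torus, which proves the converse.
\end{enumerate}
The last two sections handle the remaining surfaces and give examples.

\section{Curves in the upper cluster algebra}

We use tagged arcs and their compatibility as in \cite{FST08,FT18}. The mutable cluster variables are the tagged arcs, except that only plain arcs occur when $\Sigma$ is closed with $p=1$. A curve and its element of the algebra get the same symbol. Loops are always simple. A loop is \emph{trivial} if it bounds an unpunctured disc, \emph{peripheral} if it bounds a once-punctured disc, and \emph{essential} otherwise.

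\subsection{Square roots}

Enlarge $\Zq$ to $S=\Z[q^{\pm1/8}]$, and allow half-integer exponents on the frozen variables. A \textbf{frozen monomial} is an element $q^rM(\alpha)$ with $\alpha$ supported on the frozen indices. Let $P$ be their span, and write $x\doteq y$ if $x$ is a frozen monomial times $y$. Put
\[ \zeta=q^{d/4},\qquad Q=\zeta^2=t^{1/2},\qquad [2]=Q+Q^{-1}.\]

Let $f$ run over representatives of the new frozen monomials modulo the old ones. The torus $T$ of each seed is enlarged to $\bigoplus fT$, so the enlarged algebras are $\A=\bigoplus f\A_q$ and $\Up=\bigoplus f\Up_q$. Hence
\begin{equation}\label{eq:descent}
\A_R=\Up_R\iff R\otimes_{\Zq}(\Up/\A)=0 .
\end{equation}

Take as initial seed that of a plain triangulation $\Delta$ without self-folded triangles, with signed adjacency matrix $B$. For $n\in\frac12\Z^\Delta$ with $Bn$ integral, set $Y^n=M(\BB n)$. By compatibility,
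\begin{equation}\label{eq:comm}
M(\alpha)Y^n=t^{\alpha\cdot n}\,Y^nM(\alpha),
\end{equation}
where the dot product is over the mutable indices. In particular, $P$ commutes with every $Y^n$.

For a puncture $i$, let $n_i\in\Z^\Delta$ count the ends of each arc at $i$. Then $Bn_i=0$, so $\lambda_i:=Y^{n_i/2}$ is a central monomial of $P$. The vectors $n_i$ are linearly independent and $\BB$ has full rank. So $C:=S[\lambda_1^{\pm1},\dots,\lambda_p^{\pm1}]$ is a Laurent polynomial ring, and $P$ is a free $C$-module with a basis containing $1$.

\subsection{Loops and bracelets}

Let $K$ be the Kauffman bracket skein algebra of closed links in $\Sigma^\circ$, over $S$. The two smoothings of a crossing have coefficients $\zeta^{\pm1}$, and a trivial loop equals $-[2]$. The multiloops without trivial components form a basis of $K$.

A \textbf{tagged multicurve} is a finite multiset of pairwise compatible tagged arcs and essential loops, with no crossings. Its \textbf{bracelet} is the product of the bar-invariant cluster monomial of its arcs with $T_m(\ell)$, for each loop $\ell$ of multiplicity $m\geq1$. Here $T_m(s+s^{-1})=s^m+s^{-m}$.

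\begin{thm}[\cite{BW11,DM21,MQ23,Qin24}]\label{thm:basis}\hfill
\begin{enumerate}
\item For a suitable orientation of $\Sigma$, the quantum trace embeds the algebra $K$ in $\Up$. Its image lies in the span of the $Y^n$. The peripheral loop $\pi_i$ around $i$ maps to $\lambda_i+\lambda_i^{-1}$. An essential loop has a non-frozen leading monomial with coefficient $1$.
\item Suppose $\Sigma$ is not closed with $p=1$. Then a loop commutes with the tagged arcs it does not cross, and the bracelets form a $P$-basis of $\Up$. Their products with frozen monomials form a $\Z$-basis with non-negative structure constants. Each bracelet is bar-invariant and has Laurent coefficients in $\mathbb{N}[q^{\pm1/8}]$ in every seed. At $q^{1/8}=1$ they become the commutative bracelets, which are still independent over the frozen Laurent ring.
\end{enumerate}
\end{thm}

The quantum trace is constructed in \cite{BW11}. By \cite{MQ23}, the bracelets are, up to frozen monomials, the quantum theta functions, whose positivity is proved in \cite{DM21}. These span $\Up$ by \cite{Qin24}, because the surfaces in (2) have maximal green sequences \cite{Mil17}.

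In case (2) it follows that $\Up=K\A$. So $\A=\Up$ exactly when $\A$ contains every loop. Positivity also lets us lift identities from $q=1$, since no cancellation can occur in the specialization. We record this in the following form.

\begin{lemma}\label{lem:lift}
In case (2), let $x,y$ be bracelets. Suppose that at $q=1$ we have $xy=\sum c_kf_k\beta_k$, with non-zero integers $c_k$ and distinct pairs $(f_k,\beta_k)$ of a frozen monomial and a bracelet. Then each $c_k$ is positive, and the identity holds in $\Up$ with $c_k$ replaced by a sum of $c_k$ powers of $q^{1/8}$.
\end{lemma}

Bullock \cite{Bul99} showed that, for a standard handle decomposition, $K$ is generated by the loops which run over each $1$-handle at most once; see also \cite[Appendix A]{Mul16}. This has the following consequence.

\begin{lemma}\label{lem:bullock}
The skein algebra of a surface with at least one puncture or boundary component is generated by the loops whose homology class modulo $2$ is non-zero.
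\end{lemma}

\subsection{The commutative specialization}\label{sec:classical}

At $q=1$, elements of $\Up$ are functions on the laminated Teichm\"uller space of \cite[Chapters 10 and 15]{FT18}. We use that description in matrix form; compare \cite{FG06,MuW13}. Vectors below lie in $\mathbb{R}^2$ and are defined up to sign.

Each boundary marked point carries a vector. Each puncture $i$ carries two vectors, $v_i^+$ for the plain tag and $v_i^-$ for the notched tag. For one sense of rotation, the same at all punctures, the holonomy $G_i\in SL_2(\mathbb{R})$ around $i$ satisfies
\[ G_iv_i^{\pm}=\lambda_i^{\pm1}v_i^{\pm},\qquad |\det(v_i^+,v_i^-)|=|\lambda_i-\lambda_i^{-1}| .\]
A tagged arc is a frozen monomial times the absolute determinant of its two end vectors, transported along it. For a boundary segment this determinant is a frozen monomial. A loop is the absolute value of the trace of its holonomy.

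Evaluating on $v_i^+$ and $v_i^-$ shows that
\begin{equation}\label{eq:rankone}
v_i^{\ep}\det(v_i^{-\ep},\,\cdot\,)=\pm(G_i-\lambda_i^{-\ep}),\qquad \ep=\pm1 .
\end{equation}
So, up to signs and frozen monomials, two oppositely tagged ends at $i$ equal the sum of the two ways of joining them past $i$. Likewise, by the Pl\"ucker identity, a crossing equals the sum of its two smoothings.

We also need the expansion of a loop \cite[Section 12]{FG06}. Take a triangulation without self-folded triangles, change all tags at some punctures, and form the $Y^n$ in the resulting seed. Suppose $\ell$ cuts a corner each time it passes through a triangle, and let $n(\ell)$ be its vector of crossing numbers. Then, at $q=1$,
\begin{equation}\label{eq:FG}
\ell=Y^{-n(\ell)/2}\sum_\sigma Y^{n(\sigma)} .
\end{equation}
Here $\sigma$ runs over labelings of the crossings by $0$ and $1$ which do not decrease when a corner is traversed in a certain fixed sense of rotation about its vertex. The vector $n(\sigma)$ counts the crossings labeled $1$.

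\subsection{The weight grading}

An element $x$ has \textbf{weight} $w\in\Z^p$ if $x\lambda_i=Q^{w_i}\lambda_ix$ for all $i$. This grades $\A$ and $\Up$, with $P$ and $K$ in weight zero. Each plain end of a tagged arc at $i$ contributes the basis vector $\ee_i$ to its weight, and each notched end contributes $-\ee_i$. Indeed, cluster variables are homogeneous, and by \eqref{eq:comm} the grading specializes to the one given by rescaling $v_i^{\pm}\mapsto s^{\pm1}v_i^{\pm}$.

\begin{lemma}\label{lem:weights}
Let $\Sigma$ be closed with $p\geq2$.
\begin{enumerate}
\item $\Up_0=P\otimes_{S[\pi_1,\dots,\pi_p]}K$.
\item If $w=\pm\ee_i\pm\ee_j$ with $i\neq j$, then $\Up_w$ is spanned over $P$ by products $xk$, where $x$ is a tagged arc of weight $w$ and $k\in K$ commutes with $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose two arcs of a tagged multicurve have opposite tags at some puncture. Then they have the same underlying arc, and agree at its other end $m$. No arc with the opposite tag at $m$ is compatible with both, so $|w_m|\geq2$.

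Therefore, if all $|w_m|\leq1$, a tagged multicurve of weight $w$ has exactly $|w_m|$ ends at each $m$. This proves (2). It also shows that both sides of (1) have the multiloops with essential components as a $P$-basis.
\end{proof}

\section{Relations between tagged arcs}\label{sec:relations}

In Sections \ref{sec:relations}--\ref{sec:torus}, the surface $\Sigma$ is closed with $p\geq2$, and $\chi=2-2g-p$. For an arc $\rho$ joining punctures $i\neq j$ and a pair of signs $\ep=(\ep_i,\ep_j)$, let $\rho^\ep$ be the tagged arc on $\rho$ of weight $\ep_i\ee_i+\ep_j\ee_j$.

\subsection{Reducing crossings}

\begin{lemma}\label{lem:twist}
Let an essential loop $\ell$ cross $\rho$ exactly once, and let $\rho_\pm$ be the images of $\rho$ under the two Dehn twists along $\ell$. Then $\rho^\ep\ell=f_+\rho_+^\ep+f_-\rho_-^\ep$ for some frozen monomials $f_\pm$.
\end{lemma}
\begin{proof}
At $q=1$ and up to signs, this is the identity $\tr(G)=G+G^{-1}$ in $SL_2$. The arcs $\rho_\pm$ are distinct, so Lemma \ref{lem:lift} applies.
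\end{proof}

\begin{lemma}\label{lem:generate}
Fix $\rho$, and let $w$ be the weight of $\rho^\ep$. The right $\Up_0$-module $\Up_w$ is generated by the elements $\sigma^\ep$, where $\sigma$ runs over the arcs from $i$ to $j$ which do not cross $\rho$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:weights}, the $\sigma^\ep$ for all arcs $\sigma$ from $i$ to $j$ generate. Suppose $\sigma$ crosses $\rho$ minimally, in $m>0$ points. Let $y$ be the first of them along $\rho$ from $i$, and let $\tau$ be the part of $\rho$ from $i$ to $y$. Split $\sigma=\alpha\beta$ at $y$. Then $\tau\cup\alpha$ is an embedded circle through $i$. Let $\ell$ be a parallel copy of it, on the side where $\beta$ leaves.

The simple arc $\sigma_0=\tau\beta$ crosses $\ell$ once. Its two twists along $\ell$ are $\sigma$ and an arc $\sigma_1$. Up to homotopy, $\sigma_1$ follows $\tau$, returns along $\alpha$, passes $i$ on the side of $\ell$, and then follows $\tau$ and $\beta$.

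Around $y$, the strands $\tau$, $\alpha$, the rest of $\rho$, and $\beta$ occur in this cyclic order. So the turns from $\tau$ to $\alpha$ and from $\tau$ to $\beta$ can be made without meeting $\rho$, and neither $\sigma_0$ nor $\sigma_1$ needs to cross $\rho$ near $\tau$. Each therefore crosses $\rho$ at most $m-1$ times. In particular $\sigma\neq\sigma_0$, so $\ell$ is essential. By Lemma \ref{lem:twist}, $\sigma^\ep\in\sigma_0^\ep\,\Up_0+\sigma_1^\ep\,\Up_0$. Now induct on $m$.
\end{proof}

\subsection{Arcs with equal endpoints}

\begin{lemma}\label{lem:digon}
Let $x$ be a tagged arc with both ends at one puncture. There are tagged arcs $x_1,x_2$, each with distinct endpoints, such that $(t-1)x\in x_1x_2P+x_2x_1P$.
\end{lemma}
\begin{proof}
Push $x$ across another puncture. The old and new arcs bound a once-punctured digon. The new arc is not contractible, because a tagged arc does not cut out a once-punctured monogon. A flip inside the digon exchanges a plain radius $x_1$ for a notched radius $x_2$, and one of its two exchange monomials $m_\pm$ is $x$ times a frozen monomial. By the quantum exchange relation and \eqref{eq:comm}, there is an $r$ with
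\[ x_1x_2=q^r(\zeta m_++\zeta^{-1}m_-),\qquad x_2x_1=q^{-r}(\zeta^{-1}m_++\zeta m_-).\]
This linear system has determinant $Q-Q^{-1}=Q^{-1}(t-1)$.
\end{proof}

\subsection{The four-term relation}

Let $\rho,\rho'$ be arcs from $i$ to $j\neq i$ with disjoint interiors. They may be isotopic. The circle $\rho\cup\rho'$ has an annular neighborhood containing two punctures. Call one boundary component $a$. Let $a^i$ and $a^j$ be the loops obtained by pushing $a$ directly across $i$ or $j$, and let $a^{ij}$ be the other boundary component. For $\mu=\lambda_i^{\pm1}$, $\nu=\lambda_j^{\pm1}$ and $\eta=\pm1$, define
\[ z_\eta(\mu,\nu)=Q^{\eta}\mu\nu\,a^j+Q^{-\eta}a^i+\mu\,a+\nu\,a^{ij}.\]
Starting from the other boundary component permutes these eight elements, up to frozen monomials.

If $\rho$ and $\rho'$ are isotopic, one boundary component is trivial, the other is the loop $c$ surrounding $\rho$, and $a^i,a^j$ are peripheral. Substituting their values gives
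\begin{equation}\label{eq:degenerate}
z_\eta(\mu,\nu)\doteq c+Q^\eta\mu\nu+Q^{-\eta}(\mu\nu)^{-1}.
\end{equation}

\begin{prop}\label{prop:four}
For one of the two choices of $a$, and for every $\ep$,
\[ \rho^\ep\rho'^{\,-\ep}\doteq z_1(\mu,\nu),\qquad \rho'^{\,-\ep}\rho^\ep\doteq z_{-1}(\mu,\nu),\]
where $\mu=\lambda_i^{\ep_i}$ and $\nu=\lambda_j^{\ep_j}$.
\end{prop}

At $q=1$ this is a skein relation of the kind proved in \cite{BKK24}, where twice-punctured closed surfaces are excluded. We derive it directly.

\begin{proof}
First let $q=1$. Let $F$ be transport from $j$ to $i$ along $\rho$, and $F'$ transport from $i$ to $j$ along $\rho'$, with both paths run along $a$. Choose $a$ so that inserting $G_i$ or $G_j$ into the holonomy $FF'$ pushes $a$ across that puncture. By \eqref{eq:rankone}, $\rho^\ep\rho'^{\,-\ep}$ is a frozen monomial times
\begin{equation}\label{eq:fourclassical}
\pm\nu\tr\big((G_i-\mu)F(G_j-\nu^{-1})F'\big)=\pm\mu\nu\,a^j\pm a^i\pm\mu\,a\pm\nu\,a^{ij}.
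\end{equation}
If $\rho$ and $\rho'$ are isotopic, we may instead take $F'=F^{-1}$, and the trace equals $\pm c-\mu\nu-(\mu\nu)^{-1}$.

Now return to generic $q$. Put $x=\rho^\ep$. Choose a bar-invariant $x'\doteq\rho'^{\,-\ep}$ so that $u=xx'$ specializes to the expression just found, up to sign. We have $\bar u=x'x=x^{-1}ux$, so the second formula follows from the first. In a seed containing $x$, write $u=\sum u_m$ with $xu_mx^{-1}=t^mu_m$. Then $\overline{u_m}=t^{-m}u_m$, that is,
\begin{equation}\label{eq:bar}
Q^{-m}u_m\text{ is bar-invariant.}
\end{equation}

\emph{Case 1: $\rho$ and $\rho'$ are isotopic.} By Lemma \ref{lem:lift}, $u$ is a combination of $c$, $\mu\nu$ and $(\mu\nu)^{-1}$ whose coefficients are powers of $q$. These three terms have $m=0,1,-1$. So \eqref{eq:bar} gives $u=c+Q\mu\nu+Q^{-1}(\mu\nu)^{-1}$.

\emph{Case 2: they are not isotopic.} Then $a^i$ and $a^j$ are essential, while $a$ and $a^{ij}$ are essential or surround a third puncture. No basis element is repeated in \eqref{eq:fourclassical}. By Lemma \ref{lem:lift},
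\[ u=q^r\mu\nu\,a^j+q^sa^i+u',\]
where $u'$ is obtained from $\mu a+\nu a^{ij}$ by scaling each of its basis elements by a power of $q$.

Extend $\{\rho,\rho'\}$ to a triangulation without self-folded triangles, by applying \cite[Lemma 2.13]{FST08} to the complement. Tag it by $\ep$ at $i$ and $j$, and form the $Y^n$ in this seed. By \eqref{eq:FG} for $\pi_i$, the monomial $Y^{n_i/2}$ is $\lambda_i^{\pm1}$. Commuting it with $x$ shows that it is $\mu$. Likewise $Y^{n_j/2}=\nu$. The index $m$ is now the exponent of $Y$ at $\rho$. By positivity, each loop involves exactly the monomials of \eqref{eq:FG}.

The loops $a^i,a^j$ cross each of $\rho,\rho'$ once, and $a,a^{ij}$ cross neither. So $\mu\nu a^j$ has degrees $\frac12$ and $\frac32$, the loop $a^i$ has degrees $\pm\frac12$, and $u'$ has degree $\frac12$. The two extreme degrees in \eqref{eq:bar} give $q^r=Q^{3/2}$ and $q^s=Q^{-1/2}$. Let $L$ and $L'$ be the parts of degree $\frac12$ of $\mu\nu a^j$ and $a^i$. They are bar-invariant, and by \eqref{eq:bar} so is
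\begin{equation}\label{eq:middle}
QL+Q^{-1}L'+Q^{-1/2}u' .
\end{equation}

We claim that $L=L'$. The loop $a^j$ consists of two paths from $\rho$ to $\rho'$, one turning about $i$ and one about $j$, both in the same sense. The same is true of $a^i$, with the opposite sense. So in \eqref{eq:FG}, for one of these loops the labels decrease weakly from $\rho$ to $\rho'$ along both paths, and for the other they increase weakly.

Suppose they increase for $a^j$. Then $L$ contains a monomial with exponent $\frac32$ at $\rho'$. No such monomial occurs in $L'$ or $u'$, so \eqref{eq:middle} cannot be bar-invariant. Hence they decrease for $a^j$. The label $0$ at $\rho$ then forces all labels of $a^j$ to be $0$, and the label $1$ at $\rho$ forces all labels of $a^i$ to be $1$. Since $n(a^i)+n(a^j)=n_i+n_j$,
\[ L=\mu\nu\,Y^{-n(a^j)/2}=Y^{n(a^i)/2}=L'.\]

It follows that $Q^{-1/2}u'$ is bar-invariant, so it equals $\mu a+\nu a^{ij}$. Thus $u=Q^{1/2}z_1(\mu,\nu)$.
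\end{proof}

\section{The ideal of arcs}\label{sec:ideal}

In this section and the next we invert $t-1$, without changing notation. Let
\[ I=\sum_x x\,\Up,\]
where $x$ runs over the tagged arcs. Let $V$ be the sum of the spaces $\Up_w$ with $w=\pm\ee_i\pm\ee_j$ and $i\neq j$. Then $I=V\Up$ by Lemmas \ref{lem:weights} and \ref{lem:digon}. So $I$ is stable under left multiplication by $\Up_0$ and by arcs, and is a two-sided ideal. We also have $\Up=\Up_0+I$, so the $\lambda_i$ are central in $\Up/I$.

For $i\neq j$, let $J_{ij}\subseteq C$ be the ideal generated by the differences of the four elements $Qm+Q^{-1}m^{-1}$, where $m=\lambda_i^{\pm1}\lambda_j^{\pm1}$. Comparing $m$ with $m^{-1}$ gives $m^2-1\in J_{ij}$. Comparing $\lambda_i\lambda_j$ with $\lambda_i^{-1}\lambda_j$ then gives $[2](\lambda_i-\lambda_i^{-1})\in J_{ij}$. So
\begin{equation}\label{eq:J}
\lambda_i^2-\lambda_j^2\in J_{ij},\qquad (t+1)(\lambda_i^2-1)\in J_{ij}.
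\end{equation}
Note that $J_{ij}\subseteq I$, by Proposition \ref{prop:four} and \eqref{eq:degenerate}.

Call an essential loop \textbf{visible} if it is non-separating or has punctures on both sides. By Lemma \ref{lem:bullock}, the visible and peripheral loops generate $K$.

\begin{prop}\label{prop:ideal}
If $p\geq3$, or if $t+1$ is also inverted, then $I\subseteq\A$.
\end{prop}
\begin{proof}
Let $J\subseteq C$ be generated by the elements \eqref{eq:J}, for all $i\neq j$. Let $\ell$ be visible, and let an arc $\rho$ from $i$ to $j\neq i$ cross it once. By Lemma \ref{lem:twist}, $\rho^\ep\rho^{-\ep}\ell\in\A$ for all four $\ep$. Taking differences in \eqref{eq:degenerate} gives $J_{ij}\ell\subseteq\A$. The pairs $\{i,j\}$ which occur form a complete or a complete bipartite graph on all the punctures. This graph is connected, so $J\ell\subseteq\A$. As $C$ commutes with loops, every $k\in K$ satisfies $J^Nk\subseteq\A$ for some $N$.

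Now let $x=\rho^\ep$ be any tagged arc with endpoints $i\neq j$, and let $k\in K$ commute with $x$. Let $\theta$ be the automorphism of $C$ given by conjugation by $x$. Then
\[ J^Nkx\subseteq\A\qquad\text{and}\qquad \theta(J)^Nkx=xJ^Nk\subseteq\A .\]
If there is a third puncture $m$, then $J+\theta(J)$ contains $\lambda_i^2-\lambda_m^2$ and $t^{\ep_i}\lambda_i^2-\lambda_m^2$. If $t+1$ is invertible, it contains $\lambda_i^2-1$ and $t^{\ep_i}\lambda_i^2-1$. In both cases $J+\theta(J)=C$. Hence $J^N+\theta(J)^N=C$, and $kx\in\A$.

By Lemma \ref{lem:weights}, $V\subseteq\A$. Finally, $I=V\Up=VK\A=V\A\subseteq\A$.
\end{proof}

\section{Oriented loops}\label{sec:oriented}

Let $\jj\subseteq C$ be the ideal generated by all $\lambda_i^2-1$. This section computes in
\[ \overline{\Up}=\Up/(I+\jj\,\Up).\]
There the elements $\delta_i:=-\lambda_i$ are central, $\delta_i^2=1$, and $\pi_i=-2\delta_i$.

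\subsection{Tethers}

All the elements $z_\eta(\mu,\nu)$ lie in $I$. Subtracting the cases $\eta=\pm1$ gives
\begin{equation}\label{eq:modI}
\mu\nu\,a^j\equiv a^i,\qquad [2]\,a^i+\mu\,a+\nu\,a^{ij}\equiv0\pmod I .
\end{equation}

Let $a$ be any loop, possibly trivial or peripheral. A \textbf{tether} of $a$ is an embedded path from $a$ to a puncture, whose interior misses $a$ and the punctures. If a tether $\alpha$ ends at $i$, let $a^\alpha\in\overline{\Up}$ be $\delta_i$ times the loop obtained by pushing $a$ along $\alpha$ and across $i$.

Two tethers are \emph{adjacent} if they are disjoint, and so end at different punctures. Dragging $a$ along adjacent tethers $\alpha,\beta$ produces a circle through two punctures. Applied to this circle, \eqref{eq:modI} says
\begin{equation}\label{eq:tethers}
\begin{cases} a^\alpha=a^\beta&\text{if $\alpha,\beta$ leave $a$ on the same side,}\\ a^\alpha+a^\beta=[2]\,a&\text{if they leave on opposite sides.}\end{cases}
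\end{equation}

\begin{lemma}\label{lem:connected}
Any two tethers of $a$ are joined by a chain of adjacent tethers.
\end{lemma}
\begin{proof}
We use the standard surgery argument. Put $\alpha,\beta$ in general position, and induct on the number $m$ of interior crossings.

Suppose they end at different punctures and $m>0$. Travel back along $\beta$ from its puncture until just before meeting $\alpha$, and then run parallel to $\alpha$ back to $a$. This gives a tether adjacent to $\alpha$ which crosses $\beta$ fewer than $m$ times.

Suppose they end at the same puncture. Take an embedded path from another puncture to its first point on $a\cup\alpha\cup\beta$. If that point is on $a$, the path is adjacent to both tethers. Otherwise say it is on $\alpha$, and continue parallel to $\alpha$ back to $a$. The result is adjacent to $\alpha$, crosses $\beta$ at most $m$ times, and ends at a different puncture from $\beta$. So the first case applies.
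\end{proof}

Orient $a$, and let $\bar a$ be the same loop with the opposite orientation. Given a tether $\alpha$, define $X_a,X_{\bar a}\in\overline{\Up}$ by
\begin{equation}\label{eq:X}
a=X_a+X_{\bar a},\qquad a^\alpha=Q^{\pm1}X_a+Q^{\mp1}X_{\bar a},
\end{equation}
with the upper signs if $\alpha$ leaves on the left of $a$, and the lower signs otherwise. The solution is unique, since $Q-Q^{-1}$ is invertible. It is independent of $\alpha$ by \eqref{eq:tethers} and Lemma \ref{lem:connected}.

The following values are checked by substitution in \eqref{eq:X}. If $a'$ is $a$ pushed to its left across $i$, then
\begin{equation}\label{eq:push}
X_{a'}=\delta_iQX_a,\qquad X_{\bar a'}=\delta_iQ^{-1}X_{\bar a}.
\end{equation}
A trivial loop $o$ with its disc on the right has $X_o=-Q^{-1}$ and $X_{\bar o}=-Q$. Orient $\pi_i$ with the puncture on its right. Then \eqref{eq:push} gives $X_{\pi_i}=\lambda_i$.

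\subsection{Pairs of pants}

\begin{prop}\label{prop:pants}
Let $a,b,c$ bound a pair of pants embedded in $\Sigma^\circ$, and orient them with the pants on their left. Then $X_aX_b=-Q^{-1}X_{\bar c}$.
\end{prop}
\begin{proof}
First consider instead a pair of pants which contains one puncture $i$. Let $a',b'$ be $a,b$ pushed inward across $i$, chosen to cross twice. Smoothing both crossings gives
\[ a'b'=Qc'+Q^{-1}c''+ab+\pi_ic ,\]
where $c'$ and $c''$ are $c$ pushed inward across $i$ along two tethers. Substitute \eqref{eq:X} and divide by $Q-Q^{-1}$:
\begin{equation}\label{eq:onepuncture}
QX_aX_b-Q^{-1}X_{\bar a}X_{\bar b}=\delta_i\,(QX_c-Q^{-1}X_{\bar c}).
\end{equation}

Next suppose the pants contain two punctures $i,j$, and put $\delta=\delta_i\delta_j$. We can remove $j$ by pushing either $a$ or $c$ across it. By \eqref{eq:push} and \eqref{eq:onepuncture}, these two choices give
\begin{align*}
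Q^2X_aX_b-Q^{-2}X_{\bar a}X_{\bar b}&=\delta\,(QX_c-Q^{-1}X_{\bar c}),\\
QX_aX_b-Q^{-1}X_{\bar a}X_{\bar b}&=\delta\,(Q^2X_c-Q^{-2}X_{\bar c}).
\end{align*}
Subtract the second equation from $Q$ times the first, and divide by $Q^3-Q$. The result is $X_aX_b=-\delta Q^{-3}X_{\bar c}$.

Finally, an unpunctured pair of pants can be enlarged to contain two punctures, by pushing boundary curves outward twice. By \eqref{eq:push}, pushing any one of $a,b,c$ back across a puncture $i$ multiplies the constant in the last identity by $\delta_iQ$. After both pushes the constant is $-Q^{-1}$.
\end{proof}

Taking $c$ trivial gives $X_aX_{\bar a}=1$. Exchanging $a$ and $b$ shows that $X_a$ and $X_b$ commute. Any two disjoint loops are, up to isotopy and orientation, two boundary curves of a pair of pants. So the elements $X$ of disjoint loops commute.

Now cut $\Sigma^\circ$ into $-\chi$ pairs of pants, and multiply the identities $X_aX_bX_c=-Q^{-1}$. Each interior curve occurs once with each orientation, and cancels. We obtain
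\begin{equation}\label{eq:anomaly}
\lambda_1\cdots\lambda_p=(-Q)^\chi\quad\text{in }\overline{\Up}.
\end{equation}

\subsection{Proving $\A=\Up$}

\begin{thm}\label{thm:equal}
After inverting $t^\chi-1$, we have $\A=\Up$.
\end{thm}
\begin{proof}
The element $t-1$ is now invertible. If $p=2$, then $\chi$ is even, so $t+1$ is invertible too. Thus $I\subseteq\A$ by Proposition \ref{prop:ideal}.

Squaring \eqref{eq:anomaly} gives $t^\chi=1$ in $\overline{\Up}$. So $\overline{\Up}=0$, which means that $1\in I+\jj\,\Up$.

Let $\ell$ be a visible loop and $i$ any puncture. Then $\ell$ has adjacent tethers on opposite sides, one of them ending at $i$. So $\ell$ is one of the two middle loops of a four-term relation involving $i$. The first congruence of \eqref{eq:modI} holds for both $\mu=\lambda_i^{\pm1}$, which gives $(\lambda_i^2-1)\ell\in I$. Therefore
\[ \ell\in\ell\,(I+\jj\,\Up)\subseteq I\subseteq\A .\]
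Hence $K\subseteq\A$, and $\Up=K\A=\A$.
\end{proof}

\section{The homology torus}\label{sec:torus}

We now show that every factor of $t^\chi-1$ must be inverted. Until Section \ref{sec:quotient}, the ground ring is $S$ again.

\subsection{Summing over orientations}

Let $H$ be the quantum torus over $S$ with basis $Z^h$, for $h\in H_1(\Sigma^\circ;\Z)$, and product $Z^hZ^{h'}=\zeta^{h\cdot h'}Z^{h+h'}$. The sign of the intersection form is chosen so that the oriented smoothing of a crossing of sign $s$ has Kauffman coefficient $\zeta^s$.

Fix a nowhere vanishing vector field on $\Sigma^\circ$. For an oriented multiloop $\gamma$, let $\rot(\gamma)$ be its total rotation number with respect to this field, and put
\[ E_\gamma=(-Q)^{\rot(\gamma)}Z^{[\gamma]}.\]
By the Poincar\'e--Hopf theorem, every compact subsurface $W\subset\Sigma^\circ$ satisfies
\begin{equation}\label{eq:PH}
E_{\partial W}=(-Q)^{\chi(W)}.
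\end{equation}

The next lemma is a form of the usual vertex model for the Kauffman bracket. Closely related maps appear in \cite{Tur91,NY20}.

\begin{lemma}\label{lem:phi}
There is an algebra homomorphism $\phi:K\to H$ with $\phi(a)=E_a+E_a^{-1}$ for every loop $a$.
\end{lemma}
\begin{proof}
Send a multiloop to the sum of $E_\gamma$ over its orientations $\gamma$. A trivial component contributes the factor $-[2]$, so this defines a linear map $\phi$.

Let two multiloops $k,k'$ cross at right angles. Then $\phi(kk')$ is a sum over oriented smoothings of $k\cup k'$. Group the terms by the orientation they induce on the edges of $k\cup k'$. This orientation determines the homology class and the rotation along the edges. The remaining sum is a product of local factors, one for each crossing.

If both strands are oriented through a crossing of sign $s$, only one smoothing is allowed. Its two quarter turns cancel, so the factor is $\zeta^s$. Otherwise one strand has a source at the crossing and the other has a sink. Then both smoothings are allowed, and they contribute rotations $\pm\frac12$. According to whether $k$ has the source or the sink, the factor is one or the other of
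\[ \zeta(-Q)^{1/2}+\zeta^{-1}(-Q)^{-1/2},\qquad \zeta(-Q)^{-1/2}+\zeta^{-1}(-Q)^{1/2}=0 .\]

Sources and sinks alternate along each component of $k$. So if either kind of crossing occurs, both do, and the term vanishes. The surviving terms are indexed by an orientation of $k$ and an orientation of $k'$, and their sum is $\phi(k)\phi(k')$.
\end{proof}

The elements $E_{\pi_i}$ are central in $H$, and their product is $(-Q)^\chi$ by \eqref{eq:PH}. Define
\[ \HH=(P\otimes_SH)\big/(E_{\pi_1}-\lambda_1,\dots,E_{\pi_p}-\lambda_p).\]
The classes of $\pi_1,\dots,\pi_{p-1}$ are a basis of the kernel of $H_1(\Sigma^\circ)\to H_1(\Sigma)$. So $\HH$ is a quantum torus on $H_1(\Sigma;\Z)$ over $P/(\lambda_1\cdots\lambda_p-(-Q)^\chi)$. By Lemma \ref{lem:weights}, $\phi$ extends to a $P$-linear algebra homomorphism
\[ \phi:\Up_0\to\HH .\]

\subsection{Products of arcs}

\begin{lemma}\label{lem:vanish}
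Let $x$ be a tagged arc of weight $w$, and let $\mathfrak m=\jj+(t-1)\subseteq C$. If $x$ has distinct endpoints, then $\phi(x\,\Up_{-w})\subseteq\jj\,\mathfrak m\,\HH$. In all cases,
\[ (t-1)\,\phi(x\,\Up_{-w})\subseteq\jj\,\mathfrak m\,\HH .\]
\end{lemma}
\begin{proof}
The second claim follows from the first and Lemma \ref{lem:digon}. For the first, Lemma \ref{lem:generate} and Proposition \ref{prop:four} reduce us to computing $\phi(z_\eta(\mu,\nu))$.

Orient the four loops in parallel, with the annulus on the left of $a$. Applying \eqref{eq:PH} to pairs of pants gives
\begin{equation}\label{eq:Epush}
E_{a^i}=-Q\lambda_iE_a,\qquad E_{a^j}=-Q\lambda_jE_a,\qquad E_{a^{ij}}=Q^2\lambda_i\lambda_jE_a .
\end{equation}
Therefore
\[ \phi(z_\eta(\mu,\nu))=\sum_{s=\pm1}\big(\mu-Q^{s-\eta}\lambda_i^s\big)\big(1-Q^{s+\eta}\nu\lambda_j^s\big)E_a^s .\]
In each summand, one of the exponents $s\pm\eta$ is $0$ and the other is $\pm2$. The factor with exponent $0$ lies in $\jj$, and the other lies in $\mathfrak m$.
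\end{proof}

\begin{thm}\label{thm:unequal}
If $g\geq1$, there is an $S$-linear map $\Up/\A\to S/(t^\chi-1)$ which sends a given non-separating loop $\ell$ to $1$.
\end{thm}
\begin{proof}
Specialize $\lambda_1=\dots=\lambda_{p-1}=1$ and $\lambda_p=(-Q)^\chi$. This turns $P$ and $\HH$ into free $S$-modules $P'\subseteq\HH'$, where $P'$ has a basis containing $1$. It turns $\jj$ into $(t^\chi-1)$ and $\mathfrak m$ into $(t-1)$. Let $\phi':\Up_0\to\HH'$ be the resulting map. Since $\HH'$ is torsion-free, we may cancel $t-1$ in Lemma \ref{lem:vanish}. So every tagged arc $x$ of weight $w$ satisfies
\[ \phi'(x\,\Up_{-w})\subseteq(t^\chi-1)\HH' .\]

The space $\A_0$ is spanned by words in tagged arcs of total weight zero, followed by frozen monomials. Hence $\phi'(\A_0)\subseteq P'+(t^\chi-1)\HH'$. On the other hand, $\phi'(\ell)=E_\ell+E_\ell^{-1}$, and $[\ell]\neq0$ in $H_1(\Sigma)$. The required map projects $\Up$ to $\Up_0$, applies $\phi'$, and takes the coefficient of $E_\ell$.
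\end{proof}

\subsection{The quotient by the arcs}\label{sec:quotient}

\begin{thm}\label{thm:quotient}
Invert $t^2-1$. Then $\A=P+I$, and $\phi$ induces an isomorphism $\Up/I\simeq\HH/\jj\HH$. This is a quantum torus on $H_1(\Sigma;\Z)$ over
\[ \A/I\simeq\overline P:=P/\big(\jj,\ \lambda_1\cdots\lambda_p-(-Q)^\chi\big).\]
\end{thm}
\begin{proof}
Proposition \ref{prop:ideal} gives $\A=P+I$. By \eqref{eq:J} we have $\jj\subseteq I$, so $\Up/I=\overline{\Up}$. This is a $\overline P$-module by \eqref{eq:anomaly}. By Lemma \ref{lem:vanish}, $\phi$ induces a homomorphism
\[ \overline{\Up}=\Up_0/(I\cap\Up_0)\to\HH/\jj\HH .\]
It sends $X_a$ to $E_a$, as one sees by comparing \eqref{eq:X} with \eqref{eq:Epush}.

For an oriented multiloop $\gamma$, let $X_\gamma$ be the product of the $X_a$ over its components. These elements span $\overline{\Up}$ over $\overline P$. Two oriented multiloops which are homologous in $\Sigma$ are regular level sets of homotopic maps from $\Sigma$ to a circle. A generic homotopy relates them by isotopies, pushes across punctures, births and deaths of trivial loops, and oriented band moves. Each of these multiplies $X_\gamma$ by a unit of $\overline P$, by \eqref{eq:push}, the value of a trivial loop, and Proposition \ref{prop:pants}.

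So one $X_\gamma$ for each class in $H_1(\Sigma;\Z)$ suffices to span. These elements map to a $\overline P$-basis of $\HH/\jj\HH$, so the map is an isomorphism.
\end{proof}

\section{The classification for all marked surfaces}

The remaining surfaces need no localization, and we work over $S$.

\subsection{Spheres}

\begin{prop}\label{prop:sphere}
If $\Sigma$ is a sphere, then $\A=\Up$.
\end{prop}
\begin{proof}
We show by induction on $m$ that a loop bounding a disc with $m$ punctures lies in $\A$. For $m\leq1$ it lies in $P$. For $m\geq2$ it is the loop $a^{ij}$ of a four-term relation in which $a$, $a^i$ and $a^j$ enclose fewer punctures. The element $z_1(\mu,\nu)$ lies in $\A$, and its coefficient $\nu$ is invertible.
\end{proof}

\subsection{Surfaces with boundary}

\begin{prop}\label{prop:boundary}
If $\partial\Sigma\neq\emptyset$, then $\A=\Up$.
\end{prop}
\begin{proof}
We must show that every essential loop $\ell$ lies in $\A$. We compute at $q=1$ as in Section \ref{sec:classical}, omitting signs and frozen monomials, and then apply Lemma \ref{lem:lift}. A system of plain arcs without crossings is zero or a cluster monomial. (An arc cutting out a once-punctured monogon is the product of the two tagged radii.)

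A \emph{finger} is an embedded path from $\ell$ to the interior of a boundary segment, otherwise missing $\ell$ and the punctures. Dragging $\ell$ along a finger and cutting it at the boundary leaves a left end and a right end. Slide each along the segment to its left or right endpoint, and record the choices by a word in $\mathsf L,\mathsf R$. The word $\mathsf{RL}$ has a crossing, and smoothing it gives
\[ \mathsf{RL}=\mathsf{LR}+\mathsf U ,\]
where $\mathsf U$ means that the two ends are joined.

Suppose first that $\ell$ is non-separating, or has boundary on both sides. Choose disjoint fingers on opposite sides of $\ell$. They cut $\ell$ into two pieces, one with both left ends and one with both right ends. Sliding the first to $\mathsf R$ and the second to $\mathsf L$ gives two simple arcs, with product
\[ (\mathsf{LR}+\mathsf U)(\mathsf{LR}+\mathsf U).\]
The term $\mathsf{UU}$ is $\ell$. If the fingers end on different segments, the other terms are systems of arcs without crossings. If they end on the same segment, this holds after one more smoothing, $\mathsf{LRLR}=\mathsf{LLRR}+\mathsf{LUR}$. (This is a five-term identity of the kind used in \cite{CLS15}.) So a product of two cluster monomials equals $\ell$ plus cluster monomials. By Lemma \ref{lem:lift}, $\ell\in\A$.

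Otherwise $\ell$ bounds a subsurface $W$ disjoint from $\partial\Sigma$. We induct on the number of punctures in $W$. If there are none, Lemma \ref{lem:bullock} for $W$ expresses $\ell$ as a polynomial in non-separating loops.

If there is one or more, drag $\ell$ to a puncture of $W$, cut it there, and tag the two ends oppositely. On the other side of $\ell$, use one finger with the word $\mathsf{RL}$. This gives two tagged arcs. By \eqref{eq:rankone} and one smoothing, their product is the sum of two plain simple arcs, the loop $\ell$, and a loop enclosing one fewer puncture. Again $\ell\in\A$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For any quantum seed of type $\Sigma$ and any commutative $\Zq$-algebra $R\neq0$, we have $\A_R=\Sk_R=\Up_R$ if and only if $\partial\Sigma\neq\emptyset$, or $\Sigma$ is a sphere, or $\Sigma$ is closed with $g\geq1$, $p\geq2$ and $t^{2g-2+p}-1$ invertible in $R$.
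\end{thm}
\begin{proof}
By \eqref{eq:descent}, we must decide when $R\otimes_{\Zq}(\Up/\A)$ vanishes. It does so in the three listed cases, by Propositions \ref{prop:boundary} and \ref{prop:sphere} and Theorem \ref{thm:equal}.

Let $\Sigma$ be closed with $g\geq1$. If $p\geq2$, then Theorem \ref{thm:unequal} shows that $R\otimes_{\Zq}(\Up/\A)$ surjects onto $R\otimes_{\Zq}S/(t^\chi-1)$. This is a free module of positive rank over $R/(t^\chi-1)$, so it is non-zero unless $t^\chi-1$ is invertible.

If $p=1$, every mutable cluster variable has weight $2$, so $\A_0=P$. By Theorem \ref{thm:basis}(1), the coefficient of the leading monomial of an essential loop gives a surjection $\Up/\A\to S$. So $R\otimes_{\Zq}(\Up/\A)\neq0$.
\end{proof}

\section{Examples and non-examples}

\subsection{Punctured tori}

Let $\Sigma$ be a closed torus with $p\geq2$ punctures, and let $R$ be a field. Then the tagged arcs and frozen variables generate $\Up_R$ exactly when $t^p\neq1$. For $p=2$ they fail to do so only at $t=\pm1$. For $p=3$ and $R=\mathbb{C}$, they generate at $t=-1$ but not at a primitive cube root of unity. So a quantum cluster algebra can equal its upper cluster algebra at one non-trivial root of unity and differ from it at another.

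\subsection{The specialization $q^{1/2}=1$}

Here $t^{2g-2+p}-1=0$, so $\A_R\neq\Up_R$ for every closed surface of positive genus. This is the counterpart, for coefficients admitting a quantization, of the inequality of Moon and Wong. For $p\geq2$ and $R=\mathbb{C}$, Theorem \ref{thm:main} shows that $t=1$ is one of exactly $2g-2+p$ exceptional values of $t$.

\end{document}
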